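\documentclass[prd,aps,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{Sharp Bounds on the Spectrum of Inflaton Perturbations for an Arbitrary Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the spectrum of inflaton fluctuations created by an arbitrary expansion of a spatially flat universe. We express the Bogoliubov coefficient exactly as an average of pure phases, weighted by the changes in the Hubble rate $H$. It follows that the late-time dispersion spectrum never exceeds $H_{\rm var}^2/8\pi^2$, where $H_{\rm var}$ is the total variation of $H$. This holds for every mass and wave number, and the constant is optimal for every mass. Under the null energy condition $H_{\rm var}$ is the initial Hubble rate, so the scale-invariant value that Glenz and Parker found in a solvable model is the maximum over all such histories. For a massless field we prove scale invariance, with explicit errors, for a general beginning and end of inflation. We also bound the tensor spectrum, the total dispersion and the density of created particles. Finally, we consider the adiabatically renormalized density perturbations. In de Sitter space we prove that they are positive for all masses and wavelengths. For a general inflaton potential, with metric perturbations included, we obtain their value at Hubble exit with an explicit remainder, and hence a criterion for a mass-independent limit.
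\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An expanding universe creates quanta of a scalar field from the vacuum \cite{Parker}. For the inflaton fluctuation field $\delta\phi$, these quanta seed the later density perturbations. Their spectrum depends in principle on the whole history of the scale factor $a(t)$, including the beginning and end of inflation, about which little is known.

Glenz and Parker \cite{GP} studied this dependence by joining exponential inflation, at a rate $H_{\rm infl}$, to two asymptotically flat segments of a special form. They solved the massless mode equation exactly, evaluated the result numerically, and treated nonzero masses approximately. For light fields they found a late-time spectrum with a plateau at $H_{\rm infl}^2/8\pi^2$, and a dispersion free of infrared and ultraviolet divergences. They also made the adiabatic subtractions of \cite{Parker07} at Hubble exit. For a quadratic potential the density perturbations then approach a limit independent of the inflaton mass, and they suggested that this holds more generally.

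How much of this can be established when the mode equation cannot be solved? Analyses of particular transitions \cite{Allen,Pla,Hoory} do not answer the question. The generalized slow-roll method \cite{Stewart} is perturbative, and the uniform approximation \cite{Habib} has an error bound that must be evaluated for each background. There are also general inequalities from scattering theory. Lekner \cite{Lekner} showed that a monotonic transition between two media reflects no more than a sharp one. Visser and Boonserm \cite{Visser} bounded the Bogoliubov coefficient $\beta_k$ by the hyperbolic sine of an integral containing a free function. For a massless field the standard choices of that function give either $\sinh N$, where $N$ is the total number of e-folds, or the exponential of a quantity at least of order $aH/k$ at the end of inflation. The true value is of order $aH/k$ itself. Recently Ageeva and Stepanov \cite{AS} used trace identities for moments of $\ln(1+|\beta_k|^2)$ to bound graviton production from below, after summation over modes.

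Here we obtain a sharp upper bound for each mode, in which $|\beta_k|$ is bounded \emph{linearly} by the variation of $H$. We write the mode equation in the form of the telegraph equation, whose solution by a random process is due to Goldstein and Kac \cite{Kac} and is closely related to Bremmer's series of multiple reflections \cite{Bremmer}. We then observe that subtracting a first-order adiabatic solution leaves a source that is a total derivative. In the massless case this source is just $\dot H$. To our knowledge, the resulting formula for $\beta_k$ and the bounds that follow from it are new.

In Section~\ref{sec:setup}, we specify the scale factors and the asymptotic conditions. In Section~\ref{sec:modes}, we derive the exact formula. In Section~\ref{sec:disp}, we obtain our main result, Eqs.~(\ref{eq:main}) and (\ref{eq:nec}), and show that it is optimal. In Section~\ref{sec:scale}, we prove scale invariance and bound the tensor spectrum. In Section~\ref{sec:uv}, we sum over modes. In Section~\ref{sec:dens}, we take up the renormalized density perturbations, leaving two calculations to the appendices.

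\section{Scale Factor and Asymptotic Conditions}
\label{sec:setup}

We take $ds^2=dt^2-a^2(t)\,d\vec x^{\,2}$, with $-\infty<t<\infty$, and write $H=\dot a/a$. We assume only that
\begin{equation}
H\ge0,\qquad H_{\rm var}\equiv\int_{-\infty}^{\infty}|dH|<\infty,\qquad a_f\equiv a(\infty)<\infty .
\label{eq:class}
\end{equation}
Subscripts $i$ and $f$ denote early and late limits. We allow $H$ to jump, and take it to be right-continuous. The conditions imply that $H_f=0$ and that $aH\to0$ at early times. They include a Minkowskian beginning ($a_i>0$) and a de Sitter beginning ($H_i>0$, $a_i=0$). The models of \cite{GP}, in which $H$ rises to $H_{\rm infl}$ and then falls, have $H_{\rm var}=2H_{\rm infl}$. A universe that expands forever can be treated up to any time $T$ by setting $H=0$ afterward. The late-time particles are then those that diagonalize the Hamiltonian at $T$.

The modes of a minimally coupled field of constant mass $m\ge0$ satisfy
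\begin{equation}
\ddot\psi+3H\dot\psi+\omega^2\psi=0,\qquad \omega^2=k^2/a^2+m^2 ,
\label{eq:mode}
\end{equation}
with $\psi$ and $\dot\psi$ continuous. Let $\theta=\int^t\omega\,dt$ and $s=m^2/\omega^2$, and define
\begin{equation}
b=\left(\frac{k^3}{a^3\omega}\right)^{1/2},\qquad
\lambda=-\frac{\dot b}{b}=H\left(1+\frac s2\right),\qquad
c=\frac{\lambda b}{\omega}=H\,g(s),
\label{eq:bc}
\end{equation}
where
\begin{equation}
g(s)=\left(1+\frac s2\right)(1-s)^{3/4}.
\end{equation}
For $m=0$ these reduce to $b=k/a$, $\lambda=c=H$, and $\theta=k\eta$, with $\eta$ the conformal time.

We replace $\psi$ and $\dot\psi$ by
\begin{equation}
A=\sqrt{\frac{k^3}{2}}\,e^{i\theta}\left(\psi+\frac{i\dot\psi}{\omega}\right),\qquad
B=\sqrt{\frac{k^3}{2}}\,e^{i\theta}\left(\psi-\frac{i\dot\psi}{\omega}\right).
\end{equation}
Since $2\lambda=3H+\dot\omega/\omega$, Eq.~(\ref{eq:mode}) becomes
\begin{equation}
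\dot A=\lambda(B-A),\qquad \dot B=\lambda(A-B)+2i\omega B .
\label{eq:AB}
\end{equation}
The early-time vacuum has $\psi\sim(2a^3\omega)^{-1/2}e^{-i\theta}$, that is, $(A,B)/b\to(1,0)$. For the two beginnings mentioned above, this is the Minkowski vacuum and the Bunch-Davies vacuum, respectively.

The functions $\alpha=A/b$ and $\beta=Be^{-2i\theta}/b$ obey
\begin{equation}
\dot\alpha=\lambda\beta e^{2i\theta},\qquad \dot\beta=\lambda\alpha e^{-2i\theta},\qquad |\alpha|^2-|\beta|^2=1 .
\label{eq:albe}
\end{equation}
Because $\lambda$ is integrable at late times, they converge to the Bogoliubov coefficients $\alpha_k$ and $\beta_k$. As in \cite{GP}, we subtract the final Minkowski vacuum and average over the late-time oscillations. The dispersion is then
\begin{equation}
\langle\delta\phi^2\rangle_{\rm re}=\int_0^\infty{\cal P}_{\delta\phi}\,\frac{dk}{k},\qquad
{\cal P}_{\delta\phi}=\frac{k^3|\beta_k|^2}{2\pi^2a_f^3\,\omega_f}=\frac{|2b_f\beta_k|^2}{8\pi^2}.
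\label{eq:Pdef}
\end{equation}

\section{Exact Form of the Mode Functions}
\label{sec:modes}

We first bound the variation of $c$. The logarithmic derivative of $g$ is $(2+s)^{-1}-\frac34(1-s)^{-1}$, which is negative, and $s$ does not decrease with time. Hence $g\le1$ and $dg\le0$ during the expansion. Let $v(t)$ be the variation of $H$ after the time $t$. Since $H_f=0$, we have $H\le v$, and so
\begin{equation}
|dc|\le g\,|dH|-H\,dg\le-g\,dv-v\,dg=-d(gv).
\end{equation}
Therefore
\begin{equation}
\int_{-\infty}^\infty|dc|\le H_{\rm var}.
\label{eq:varc}
\end{equation}

Next, let $K(t,t')$, for $t\ge t'$, be the $2\times2$ propagator of Eq.~(\ref{eq:AB}). Label the components $A$ and $B$ by $\chi=0$ and $\chi=1$, and expand $K$ in powers of the off-diagonal terms. This series converges absolutely. Its term of order $j$ is an integral over ordered times $t_1,\dots,t_j$ at which $\chi$ switches, with integrand
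\begin{equation}
\left[e^{-\int_{t'}^t\lambda}\,\lambda(t_1)\cdots\lambda(t_j)\right]\exp\left(2i\int_{t'}^t\chi\,\omega\right).
\end{equation}
Because $\lambda\ge0$, the factor in brackets is the probability density for the points of a Poisson process of rate $\lambda$. We call these points marks, and write $\mathbb E$ for the average over them. For $m=0$ there is on average one mark per e-fold. The row of $K$ is fixed by the value of $\chi(t)$, and the column by that of $\chi(t')$. The sum of the entries in a row is thus
\begin{equation}
\mathbb E\,\exp\left(2i\int_{t'}^t\chi\,\omega\right),
\label{eq:row}
\end{equation}
and has modulus at most $1$.

Now consider the pair
\begin{equation}
A_0=b+\frac{ic}{2},\qquad B_0=\frac{ic}{2}.
\label{eq:A0}
\end{equation}
Since $\dot b=-\lambda b$ and $\omega c=\lambda b$, it satisfies Eq.~(\ref{eq:AB}) with an extra term $i\dot c/2$ on the right of each equation. An exact solution is therefore
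\begin{equation}
\begin{pmatrix}A\\B\end{pmatrix}
=\begin{pmatrix}A_0\\B_0\end{pmatrix}
-\frac i2\int_{(-\infty,t]}K(t,t')\begin{pmatrix}1\\1\end{pmatrix}dc(t').
\label{eq:duhamel}
\end{equation}
At a jump of $H$, the jumps of the two terms cancel. By Eqs.~(\ref{eq:varc}) and (\ref{eq:row}), the integral converges absolutely and vanishes as $t\to-\infty$. In that limit $1/b$ is bounded and $c/b\le3aH/2k\to0$. Thus Eq.~(\ref{eq:duhamel}) is the mode of the early-time vacuum.

We multiply its second row by $e^{-2i\theta(t)}$ and let $t\to\infty$. With probability one, only finitely many marks follow any given time. In the limit, $\chi(t')$ is $1$ or $0$ according as the number of marks after $t'$ is even or odd. By dominated convergence,
\begin{equation}
2b_f\beta_k=-i\,\mathbb E\int_{-\infty}^{\infty}e^{-i\Phi(t)}\,dc(t),\qquad
\Phi(t)=2\theta(t)+2\int_t^\infty(1-\chi)\,\omega\,dt'.
\label{eq:exact}
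\end{equation}
The phase $\Phi$ is real, and $\dot\Phi=2\chi\omega$. Equation~(\ref{eq:exact}) is exact, even when $|\beta_k|$ is exponentially large.

\section{Dispersion Spectrum}
\label{sec:disp}

Combining Eqs.~(\ref{eq:Pdef}), (\ref{eq:varc}) and (\ref{eq:exact}), we find that every expansion obeying Eq.~(\ref{eq:class}) gives
\begin{equation}
{\cal P}_{\delta\phi}(k)\le\frac{H_{\rm var}^2}{8\pi^2}\qquad\mbox{for all $m\ge0$ and $k>0$.}
\label{eq:main}
\end{equation}
In general relativity, the null energy condition for this metric states that $H$ does not increase. Then $H_{\rm var}=H_i$, and
\begin{equation}
{\cal P}_{\delta\phi}(k)\le\frac{H_i^2}{8\pi^2},\qquad\mbox{that is,}\qquad
|\beta_k|^2\le\frac{\sqrt{q^2+m_H^2}}{4q^3},
\label{eq:nec}
\end{equation}
where $q=k/(a_fH_i)$ and $m_H=m/H_i$. The forms $1/(4q^2)$ and $m_H/(4q^3)$, found for light fields in \cite{GP}, are the two limits of this bound.

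The constant cannot be lowered for any mass. Let $H$ drop from $H_i$ to $0$ in a single step. Then $-dc$ has a point mass $H_ig(s_f)$, and its remaining mass is $H_i[1-g(s_f)]$. Hence
\begin{equation}
|2b_f\beta_k|\ge H_i\,[2g(s_f)-1].
\end{equation}
The right side equals $H_i$ when $m=0$, and tends to $H_i$ as $k\to\infty$ for any $m$.

Nor can $H_{\rm var}$ be replaced in general by the maximum of $H$. Take $m=0$, and let $H$ be a rectangular pulse of fixed height and conformal duration $\pi/2k$. As $k\to\infty$ the probability of a mark vanishes. The two edges of the pulse then add in phase, and Eq.~(\ref{eq:main}) is saturated.

More can be said when $m=0$ and the null energy condition holds with $H_i>0$. Then $\Phi=2k\tau$, where
\begin{equation}
\tau(t)=\eta(t)+\int_t^\infty(1-\chi)\,d\eta .
\label{eq:tau}
\end{equation}
If $t$ is drawn from the probability distribution $-dH/H_i$, independently of the marks, the distribution of $\tau$ does not depend on $k$. Including this choice in the average gives
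\begin{equation}
{\cal P}_{\delta\phi}(k)=\frac{H_i^2}{8\pi^2}\left|\mathbb E\,e^{-2ik\tau}\right|^2 .
\label{eq:char}
\end{equation}
The spectrum is thus proportional to the squared modulus of a characteristic function. In particular, it is a positive-definite function of $k$, and it tends to $H_i^2/8\pi^2$ as $k\to0$. Its supremum determines $H_i$ exactly, whatever the later history.

Equality at some $k>0$ requires the single step. For any other history, the times $t$ with $H(t)>0$ have positive probability. With positive probability such a time is followed by exactly one mark, and $\tau$ is then the conformal time of that mark. This is continuously distributed, so $|\mathbb E\,e^{-2ik\tau}|<1$.

We can also bound the spectrum ${\cal P}^{\rm un}=k^3|\psi|^2/2\pi^2=|A+B|^2/4\pi^2$, which involves no subtraction and no definition of particles. Adding the rows of Eq.~(\ref{eq:duhamel}), we have at every time and for every mass
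\begin{equation}
2\pi\sqrt{{\cal P}^{\rm un}}\le\sqrt{b^2+c^2}+\int_{(-\infty,t]}|dc| .
\label{eq:un}
\end{equation}
Under the null energy condition the integral equals $H_i-c$, so the right side is at most $H_i+k/a$.

\section{Scale Invariance}
\label{sec:scale}

A mode should be insensitive to changes in $H$ that occur while it is far inside the Hubble sphere. To make this precise, we write
\begin{equation}
(A,B)=\tilde\alpha\,(A_0,B_0)+\tilde\beta\,e^{2i\theta}(B_0^*,A_0^*),\qquad |\tilde\alpha|^2-|\tilde\beta|^2=1 .
\label{eq:tilde}
\end{equation}
Using $(A_0,B_0)+(B_0^*,A_0^*)=(b,b)$ in Eq.~(\ref{eq:AB}), we find
\begin{equation}
d\tilde\alpha=e^{2i\theta}d\tilde\beta=-\frac{i\,dc}{2b}\left(\tilde\alpha-\tilde\beta e^{2i\theta}\right).
\label{eq:dtilde}
\end{equation}
At a jump, this is to be integrated in $c$ at fixed $t$. The term in $d\tilde\beta$ proportional to $\tilde\beta$ changes only the phase, so $d|\tilde\beta|\le|\tilde\alpha|\,|dc|/2b$. This gives an estimate of the type in \cite{Visser},
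\begin{equation}
|\tilde\beta|\le\sinh r,\qquad r(t)=\frac12\int_{(-\infty,t]}\frac{|dc|}{b}.
\label{eq:r}
\end{equation}
Whenever $r$ is finite, the condition $(\tilde\alpha,\tilde\beta)\to(1,0)$ defines the early-time vacuum, even if $H$ is unbounded in the past.

We use Eq.~(\ref{eq:r}) up to a time $t_1$, and the results of Sec.~\ref{sec:modes} afterward. Let $f$ be the exact mode with $(A,B)=(A_0,B_0)$ at $t_1$. It obeys Eqs.~(\ref{eq:duhamel}), (\ref{eq:exact}) and (\ref{eq:un}) with the integrals restricted to times after $t_1$. Let $\alpha_1$ and $\beta_1$ be its late-time Bogoliubov coefficients. With $\tilde\alpha$, $\tilde\beta$ and $r$ evaluated at $t_1$, we have $\psi=\tilde\alpha f+\tilde\beta f^*$ and $\beta_k=\tilde\alpha\beta_1+\tilde\beta\alpha_1^*$. Since $|\alpha_1|\le1+|\beta_1|$, it follows that
\begin{equation}
|\psi|\le e^{r}|f|,\qquad e^{-r}|\beta_1|-\sinh r\le|\beta_k|\le e^{r}|\beta_1|+\sinh r .
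\label{eq:compose}
\end{equation}
In the rest of this section we set $m=0$.

Suppose that $H=H_{\rm infl}$ from $t_1$ to $t_2$, and that $H$ does not increase afterward. The expansion before $t_1$ is arbitrary. If the variation of $H$ up to $t_1$ is $H_1$, then
\begin{equation}
r\le\frac{a_1H_1}{2k},\qquad a_1=a(t_1).
\end{equation}
Equation~(\ref{eq:char}) applied to $f$ gives $2q|\beta_1|=|\mathbb E\,e^{-2ik\tau}|$, where now $q=k/(a_fH_{\rm infl})$.

By Eq.~(\ref{eq:tau}), $\tau$ is at least $\eta_2=\eta(t_2)$, and is at most the larger of $\eta(t)$ and the conformal time of the last mark. Bounding the contribution of the last mark by the sum over all marks after $t_2$, we obtain
\begin{equation}
\mathbb E\,(\tau-\eta_2)^2\le\ell^2\equiv\int_{[t_2,\infty)}(\eta-\eta_2)^2\left(\frac{|dH|}{H_{\rm infl}}+H\,dt\right).
\end{equation}
The length $\ell$ measures the conformal duration of the exit from inflation. It is finite if $H$ decays exponentially, as in \cite{GP}. From $\cos y\ge1-y^2/2$ we get $1-2k^2\ell^2\le2q|\beta_1|\le1$, and hence
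\begin{equation}
e^{-r}\left(1-2k^2\ell^2\right)-2q\sinh r\;\le\;\frac{\sqrt{8\pi^2{\cal P}_{\delta\phi}}}{H_{\rm infl}}\;\le\;e^{r}+2q\sinh r .
\label{eq:plateau}
\end{equation}
Here $2q\sinh r\le e^r(H_1/H_{\rm infl})(a_1/a_f)$, which is exponentially small after a long period of inflation. This proves that the spectrum has the plateau $H_{\rm infl}^2/8\pi^2$ for $a_1H_1\ll k\ll1/\ell$.

Free tensor perturbations obey the massless mode equation. Their spectrum is ${\cal P}_T=8{\cal P}^{\rm un}/M^2$, with $M$ the reduced Planck mass. Let $t_1$ now be the time at which $k=aH$, and let $H_*=H(t_1)$. Suppose that $\epsilon=-\dot H/H^2$ satisfies $|\epsilon|\le\epsilon_0<1$ before $t_1$. With $x=k/aH$ we have $d\ln x=-(1-\epsilon)\,d\ln a$, and so
\begin{equation}
2r=\int\frac{|\epsilon|\,d\ln a}{x}\le\frac{\epsilon_0}{1-\epsilon_0}.
\end{equation}
If the universe afterward expands and obeys the null energy condition, Eqs.~(\ref{eq:un}) and (\ref{eq:compose}) give, at all later times,
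\begin{equation}
{\cal P}_T\le\frac{2\,(H_*+k/a)^2}{\pi^2M^2}\,\exp\left(\frac{\epsilon_0}{1-\epsilon_0}\right).
\label{eq:tensor}
\end{equation}
Up to the exponential factor, the slow-roll value $2H_*^2/\pi^2M^2$ is therefore a ceiling once $k/a\ll H_*$. No feature in the later expansion can raise the spectrum above it.

\section{Infrared and Ultraviolet Behavior}
\label{sec:uv}

Equation~(\ref{eq:albe}) gives the known bound $|\beta_k|\le\sinh\ln(b_i/b_f)$ \cite{Lekner,Visser}. When $a_i>0$, it implies for every mass that
\begin{equation}
{\cal P}_{\delta\phi}\le\frac{(k/a_i)^2}{8\pi^2},
\label{eq:ir}
\end{equation}
so there is no infrared divergence.

For the ultraviolet we take $m=0$ and $H$ absolutely continuous, with maximum $H_{\rm max}$. Let $\Xi(t)=\mathbb E[\chi(t)e^{-i\Phi(t)}]$. The first mark after $t$ falls at $t'$ with probability density $H(t')a(t)/a(t')$, and the marks after $t'$ are independent of it. The event $\chi(t)=0$ means that there is such a mark and that $\chi=1$ just after it. In that case $\Phi(t)=\Phi(t')$. Therefore
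\begin{equation}
\mathbb E\left[(1-\chi(t))\,e^{-i\Phi(t)}\right]=\int_t^\infty H(t')\frac{a(t)}{a(t')}\,\Xi(t')\,dt'.
\end{equation}
We insert this in Eq.~(\ref{eq:exact}) and exchange the absolutely convergent integrals, to find
\begin{equation}
2b_f\beta_k=-i\,\mathbb E\int\chi\,W e^{-2ik\tau}dt,\qquad W=\dot H+\frac Ha\int_{-\infty}^t a\dot H\,dt'.
\label{eq:W}
\end{equation}
An integration by parts gives $W=\dot H+H(H-\bar H)$, where $\bar H=a^{-1}\int_{a_i}^aH\,da$ lies between $0$ and $H_{\rm max}$.

For fixed marks we have $d\tau=\chi\,dt/a$, so the integral in Eq.~(\ref{eq:W}) is the Fourier transform of the real function $aW$ with respect to $\tau$. By Plancherel's theorem, its squared modulus integrates over $k>0$ to $(\pi/2)\int\chi\,aW^2dt$. The squared modulus of an average is at most the average of the squared modulus. Also, $\int aH^2(H-\bar H)^2dt\le a_fH_{\rm max}^3$. The density of created particles therefore obeys
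\begin{equation}
n=\frac1{a_f}\int_0^\infty{\cal P}_{\delta\phi}\,dk
\le\frac1{16\pi}\left[\left(\int\frac{a}{a_f}\dot H^2dt\right)^{1/2}+H_{\rm max}^{3/2}\right]^2 .
\label{eq:n}
\end{equation}
Thus square integrability of $\dot H$ suffices for ultraviolet convergence of both $n$ and the dispersion.

The constant $1/16\pi$ is optimal. For smooth, asymptotically static $a(t)$, the trace identity used in \cite{AS} reads $\int_0^\infty k^2\ln(1+|\beta_k|^2)\,dk=(\pi/8)\int a^3(\dot H+2H^2)^2dt$. After an integration by parts, it gives $n\ge(16\pi)^{-1}\int(a/a_f)^3\dot H^2dt$. The ratio of the two bounds tends to $1$ for a pulse in $H$ of fixed shape and height whose duration tends to zero.

We now bound the total dispersion. Suppose that $a_i>0$, that $H$ rises monotonically to $H_{\rm max}$ at $t_1$, and that it does not increase afterward. Let
\begin{equation}
N_1=\ln\frac{a_1}{a_i},\qquad N_2=\ln\frac{a_f}{a_1},\qquad \Lambda=1+\frac{8\pi^2n}{H_{\rm max}^3}.
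\end{equation}
We divide the integral in Eq.~(\ref{eq:Pdef}) at $k/H_{\rm max}=a_i$, $a_1$, $a_f$ and $\Lambda a_f$, and measure the five parts in units of $H_{\rm max}^2/8\pi^2$. The first is at most $1/2$, by Eq.~(\ref{eq:ir}). The second and fourth are at most $4N_1$ and $4\ln\Lambda$, by Eq.~(\ref{eq:main}). The fifth is at most $1$, by the definition of $\Lambda$. For the third we use the upper bound in Eq.~(\ref{eq:plateau}), which needs no interval of constant $H$. Since $\int_0^1(e^y-1)\,dy/y<4/3$, this part is at most
\begin{equation}
\left(1+e^{-N_2}\right)^2\left(N_2+\tfrac43\right)\le N_2+\tfrac{16}3 .
\end{equation}
Adding the parts, we find
\begin{equation}
\langle\delta\phi^2\rangle_{\rm re}\le\frac{H_{\rm max}^2}{8\pi^2}\left(N_2+4N_1+4\ln\Lambda+7\right).
\label{eq:total}
\end{equation}

If a stage of exponential inflation is lengthened while its beginning and end are held fixed, with $\ell$ finite, the lower bound in Eq.~(\ref{eq:plateau}) gives the same leading term. Hence $\langle\delta\phi^2\rangle_{\rm re}=(H_{\rm infl}^2/8\pi^2)[N+O(1)]$. The coefficient of $NH_{\rm infl}^2$, estimated as $0.01$ in \cite{GP}, is exactly $1/8\pi^2$ for all such histories.

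\section{Density Perturbations}
\label{sec:dens}

We turn to the second scenario of \cite{GP}, in which adiabatic subtractions are made during inflation. Several authors have argued that the subtractions should be evaluated later, when they are negligible \cite{Durrer,Pla,Duran}. We take no position on that question, and study the subtracted spectrum as defined.

Consider first the setting of \cite{GP}, with constant $H$ and a quadratic potential. Let $\mu=m^2/H^2$, $\nu^2=9/4-\mu$, $x=k/aH$ and $w^2=x^2+\mu$, so that $s=\mu/w^2$. The renormalized inflaton spectrum is $H^2x^3(X-X_0-X_2)/4\pi^2$, where \cite{Parker07}
\begin{equation}
X=\frac\pi2e^{-\pi\,{\rm Im}\,\nu}\left|H^{(1)}_\nu(x)\right|^2,\qquad X_0=\frac1w,\qquad
X_2=\frac1{w^3}\left(1+\frac34s-\frac58s^2\right).
\label{eq:X}
\end{equation}
The curvature spectrum of \cite{GP} is this multiplied by $3/(2\mu M^2)$, and evaluated at $x=1$. The calculation in Appendix~\ref{app:dS} shows that, for every $x>0$,
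\begin{equation}
{\cal P}_{\cal R}=\frac{3H^2x^3}{16\pi^2M^2}\int_x^\infty G(x,y)^2\;\Pi\!\left(\frac{\mu}{y^2+\mu}\right)\frac{y\,dy}{(y^2+\mu)^{7/2}},
\label{eq:positive}
\end{equation}
where $G(x,y)=\frac\pi2[J_\nu(y)Y_\nu(x)-Y_\nu(y)J_\nu(x)]$ is real and
\begin{equation}
\Pi(s)=60+385s-\frac{3465}{8}s^2(2-s).
\end{equation}
For $0\le s\le1$ we have $s(2-s)\le1$, so $\Pi\ge60-385s/8>0$. The renormalized spectrum is therefore strictly positive for all $m>0$ and all $k$. Zhang, Ye and Wang \cite{ZYW} had inferred positivity from asymptotic expansions and plots for light fields.

The factor $1/\mu$ has cancelled in Eq.~(\ref{eq:positive}). Since $G^2=O(1/y)$ at fixed $x$, uniformly for bounded $\mu$, the integral is continuous at $\mu=0$. The mass-independent limit of \cite{GP} thus exists, and is nonzero, at whatever fixed number of e-folds from Hubble exit the subtraction is made.

That setting neglects the change in $H$ and the metric perturbations, both of which contribute at the same order as the mass \cite{Agullo}. To include them for a general potential, we use the exact linear equation for the curvature perturbation,
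\begin{equation}
{\cal R}''+2\frac{z'}{z}{\cal R}'+k^2{\cal R}=0,\qquad z=aM\sqrt{2\epsilon},
\end{equation}
where a prime now denotes $d/d\eta$. This is the massless mode equation with $z$ in place of $a$. Our formulas apply with
\begin{equation}
b=\frac kz,\qquad c=\frac{z'}{z^2}=\frac{H\,(1+\epsilon_2/2)}{M\sqrt{2\epsilon}},\qquad \epsilon_2=\frac{d\ln\epsilon}{d\ln a}.
\end{equation}
Let $\sigma=-d\ln c/d\ln z$. The second-order subtraction for this variable is $[k^2/z^2+z''/2z^3]/4\pi^2$ \cite{Pla}. It counts all of $z''/z$ as second order, whereas Eq.~(\ref{eq:X}) counts the mass as zeroth order. Since $z''/z^3=(2-\sigma)c^2$,
\begin{equation}
4\pi^2{\cal P}_{\cal R}=|A+B|^2-b^2-c^2+\tfrac12\sigma c^2 .
\label{eq:PRren}
\end{equation}

We evaluate this at the exit time defined by $k=z'/z$, marked by an asterisk. Suppose that up to that time $z$ increases from $0$, with $c>0$ and
\begin{equation}
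|\sigma|\le\sigma_0\le\tfrac1{10},\qquad |d\sigma/d\ln z|\le\sigma_1 .
\label{eq:hyp}
\end{equation}
Appendix~\ref{app:rem} then shows that
\begin{equation}
\left|\frac{4\pi^2{\cal P}_{\cal R}}{c_*^2}-F\sigma_*\right|\le5\sigma_0^2+\frac{10}{9}\sigma_1,\qquad
F=\frac12+2\int_0^\infty\frac{\cos2u}{(1+u)^2}\,du .
\label{eq:remainder}
\end{equation}
The leading term is of the kind found in the slow-roll calculations of Agull\'o et al.\ \cite{Agullo}, and $F\simeq0.904$ is the coefficient in their tensor spectrum. What is added here is the bound on the remainder.

The limit $m/H\to0$ generalizes to a family of backgrounds with $\epsilon_2\to0$ and $(\sigma_0^2+\sigma_1)/\epsilon\to0$ at exit. By Eq.~(\ref{eq:remainder}), $M^2{\cal P}_{\cal R}/H_*^2$ has a finite limit along such a family if and only if $\sigma_*/\epsilon_*$ does, and then
\begin{equation}
\frac{M^2}{H_*^2}\,{\cal P}_{\cal R}\to\frac{F}{8\pi^2}\lim\frac{\sigma_*}{\epsilon_*}.
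\end{equation}
For a potential proportional to $\phi^\gamma$, the standard slow-roll value of $\sigma/\epsilon$ is $1+2/\gamma$. The behavior suggested in \cite{GP} thus extends beyond the quadratic case, but the limiting value depends on the shape of the potential.

\section{Conclusions}

We have found an exact expression for the particle creation caused by an arbitrary expansion. It bounds the dispersion spectrum by $H_{\rm var}^2/8\pi^2$ for all masses and wave numbers, with an optimal constant. Among histories that start from de Sitter space at a given rate and obey the null energy condition, none exceeds the spectrum that a sudden halt produces in a massless field.

The plateau and the finite dispersion found in \cite{GP} do not depend on the special form of their scale factor. For a massless field, Eqs.~(\ref{eq:plateau}), (\ref{eq:n}) and (\ref{eq:total}) establish them with explicit constants. We have also proved that the renormalized de Sitter spectrum is positive, and have given a criterion for a mass-independent limit with a general potential.

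Our results concern linear, minimally coupled perturbations of a spatially flat universe. The condition $\lambda\ge0$ is essential to the main bound. It fails during contraction, and for curvature perturbations it fails when $z$ decreases, as in ultra-slow-roll inflation. The two-sided estimate and the ultraviolet bound have been proved only for $m=0$.

\appendix

\section{Calculation of the Subtracted de Sitter Spectrum}
\label{app:dS}

Let $\partial=x\,d/dx$. Bessel's equation is $(\partial^2+w^2-9/4)h=0$. Products of two of its solutions are annihilated by the third-order operator of Appell \cite{Appell}, which here takes the form
\begin{equation}
{\cal L}=\partial^3-9\partial+4w^2(\partial+1-s).
\end{equation}
In particular, ${\cal L}X=0$. From the rule $\partial(w^{-j}s^l)=-(j+2l)(1-s)w^{-j}s^l$, we obtain
\begin{align}
(\partial+1-s)X_0&=0,\\
(\partial^3-9\partial)X_0&=\frac{(1-s)(8+12s-15s^2)}{w}=-4w^2(\partial+1-s)X_2,\\
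(\partial^2-9)X_2&=-\frac1{w^3}\left(12s+55s^2-\frac{385}4s^3+\frac{315}8s^4\right).
\end{align}
Hence
\begin{equation}
{\cal L}(X-X_0-X_2)=-\partial(\partial^2-9)X_2=-S,\qquad S(x)=\frac{\mu x^2\,\Pi(s)}{w^7}.
\label{eq:source}
\end{equation}

As a function of $x$, $G(x,y)$ solves Bessel's equation with $G=0$ and $\partial G=1$ at $x=y$, and so it is real. Then $G^2/2$ is annihilated by ${\cal L}$. At $x=y$ it vanishes together with its first derivative, and $\partial^2(G^2/2)=1$. It follows that
\begin{equation}
\frac12\int_x^\infty G(x,y)^2S(y)\,\frac{dy}{y}
\end{equation}
also solves Eq.~(\ref{eq:source}). Both this integral and $X-X_0-X_2$ are $o(1/x)$ at large $x$. Every nonzero homogeneous solution behaves there as $x^{-1}[C_0+C_1\cos2x+C_2\sin2x+o(1)]$, with constants not all zero. The two solutions therefore coincide, which gives Eq.~(\ref{eq:positive}).

\section{Calculation of the Remainder at Hubble Exit}
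\label{app:rem}

Let $Z=\tilde\alpha^*\tilde\beta e^{2i\theta}$. At exit $b=c$, and Eqs.~(\ref{eq:tilde}) and (\ref{eq:PRren}) give
\begin{equation}
\frac{4\pi^2{\cal P}_{\cal R}}{c_*^2}=\frac{\sigma_*}{2}+4|\tilde\beta|^2+4\,{\rm Im}\,Z .
\label{eq:B1}
\end{equation}
From Eq.~(\ref{eq:dtilde}),
\begin{equation}
dZ=2iZ\,d\theta-\frac{i\,dc}{2b}(1+\rho),\qquad \rho=2|\tilde\beta|^2-2Z .
\end{equation}
Put $u=\theta_*-\theta$ and $y=b/c$. Then $y(0)=1$, $dy/du=1-\sigma\ge0.9$, and $dc/b=\sigma\,du/y^2$. At exit, therefore,
\begin{equation}
4\,{\rm Im}\,Z=2\,{\rm Re}\int_0^\infty e^{2iu}\,\frac{\sigma}{y^2}\,(1+\rho)\,du .
\end{equation}

Let $\kappa=\sigma_0/0.9\le1/9$. Equation~(\ref{eq:r}) gives $2r\le\kappa/y$, so that $|\rho|\le e^{2r}-1\le1.06\,\kappa/y$. Since $\int_0^\infty du/y^3\le1/1.8$, the term containing $\rho$ is at most $1.06\,\kappa^2$ in modulus. Also $4|\tilde\beta|^2\le4\sinh^2(\kappa/2)\le1.01\,\kappa^2$. Together these contribute less than $2.6\,\sigma_0^2$.

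The rest of Eq.~(\ref{eq:B1}) is $F\sigma_*+2\int_0^\infty\Delta\cos2u\,du$, where $\Delta=\sigma/y^2-\sigma_*/(1+u)^2$. After an integration by parts, the second term is bounded by $\int_0^\infty|d\Delta/du|\,du$. We have
\begin{equation}
\frac{d\Delta}{du}=\frac1{y^2}\frac{d\sigma}{du}-\frac{2(\sigma-\sigma_*)}{y^3}\frac{dy}{du}
+2\sigma_*\left[\frac{\sigma}{y^3}+\frac1{(1+u)^3}-\frac1{y^3}\right].
\end{equation}
By Eq.~(\ref{eq:hyp}), $|d\sigma/du|\le\sigma_1/y$ and $|\sigma-\sigma_*|\le(\sigma_1/0.9)\ln y$. The moduli of the first two terms thus integrate to at most $\sigma_1/1.8$ each. For the third term, $|y-1-u|\le\sigma_0u$ implies
\begin{equation}
\left|\frac1{(1+u)^3}-\frac1{y^3}\right|\le\frac{3\sigma_0u}{(1+0.9u)^4}.
\end{equation}
Its modulus integrates to at most $2\sigma_0^2(1/1.8+1/1.62)<2.4\,\sigma_0^2$. Adding these contributions gives Eq.~(\ref{eq:remainder}).

\end{document}
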